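\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newenvironment{claimproof}[1][Proof of Claim]{\begin{proof}[#1]\renewcommand*{\qedsymbol}{\(\lozenge\)}}{\end{proof}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\az}{\aleph_0}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\acleq}{\mathrm{acl}^{\mathrm{eq}}(\emptyset)}
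\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\bs}{\setminus}
\newcommand{\below}{\lhd}
\newcommand{\abar}{\bar a}
\newcommand{\bbar}{\bar b}
\newcommand{\cbar}{\bar c}
\newcommand{\dbar}{\bar d}
\newcommand{\ebar}{\bar e}
\newcommand{\gbar}{\bar g}
\newcommand{\hh}{\bar h}
\newcommand{\mbar}{\bar m}
\newcommand{\ubar}{\bar u}
\newcommand{\vbar}{\bar v}
\newcommand{\wbar}{\bar w}
\newcommand{\xbar}{\bar x}
\newcommand{\ybar}{\bar y}
\newcommand{\zbar}{\bar z}

\title{Counting siblings up to elementary equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every countable non-cellular structure in a finite relational language has a countable elementary extension that is bi-embeddable with $\cont$ pairwise non-elementarily equivalent structures. This proves a conjecture of Braunfeld and Laskowski. Any countable recursively saturated elementary extension will do, and the structures are separated by $\exists\forall\exists$-sentences, which is optimal. The proof divides according to the stability of quantifier-free formulas.
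\end{abstract}

\maketitle

\section{Introduction}

For an age in a finite relational language, cellularity marks the boundary between few and many countable structures. Macpherson, Pouzet, and Woodrow \cite{MPW} proved that a non-cellular age is shared by $\cont$ countable structures. Braunfeld and Laskowski \cite{BL} proved that these can be chosen to embed into one another. Both results distinguish structures up to isomorphism. In this paper we distinguish them by first-order sentences, and we determine how many quantifier alternations this takes.

Two structures are \emph{siblings} if each embeds into the other. Thomass\'e conjectured that a countable relational structure has $1$, $\az$, or $\cont$ siblings up to isomorphism. This holds for chains \cite{LPW}, and an $\az$-categorical structure has one or infinitely many siblings \cite{LPSW}, but in general every positive integer occurs \cite{ALTW}. The main theorem of \cite{BL} recovers the trichotomy at the level of universal theories in a finite relational language. A finitely partitioned structure has one sibling, and any other cellular structure has $\az$. A non-cellular structure has an extension of the same age with $\cont$ siblings, and in the mutually algebraic case this extension can be taken elementary. The following strengthening was left open.

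\begin{conjecture}[{\cite[Conjecture 2]{BL}}]\label{conj}
In each of these cases, the siblings may be chosen pairwise non-elementarily equivalent. In particular, the countable structures of a given age have $\cont$ different theories exactly when the age is not cellular.
\end{conjecture}

As pointed out in \cite{BL}, a positive answer also settles Problem 2 of \cite{MPW}. Lachlan \cite{Lach87} showed that an age determines a single complete theory exactly when it is finitely partitioned, and the conjecture is verified in \cite{BL} for ages of $\az$-categorical structures.

Our main theorem proves Conjecture \ref{conj}. It also makes the extension elementary in all cases, and it identifies extensions that always work.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $M$ be a countable structure in a finite relational language. Then one of the following holds.
\begin{enumerate}
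\item $M$ is finitely partitioned, and has one sibling.
\item $M$ is cellular but not finitely partitioned. It has $\az$ siblings, no two of which are elementarily equivalent.
\item $M$ is not cellular. Let $N$ be any countable recursively saturated structure of the same age. Then there are $\Sigma_3$-sentences $\sigma_n$, for $n\in\omega$, such that for every $S\subseteq\omega$ some sibling of $N$ satisfies $\sigma_n$ exactly when $n\in S$. If all quantifier-free formulas are stable in $M$, the $\sigma_n$ may be taken $\Sigma_2$.

In particular, some countable $N\succeq M$ has $\cont$ pairwise non-elementarily equivalent siblings.
\end{enumerate}
\end{theorem}

Cases (1) and (2) follow at once from \cite{BL}, so our contribution is (3). Both bounds on quantifiers are optimal: siblings satisfy the same $\Sigma_1$-sentences, and linear orders have only countably many $\Sigma_2$-theories (Example \ref{ex:orders}). The language must be finite (Example \ref{ex:inf}). One cannot in general take $N=M$, since $\omega$ with the successor relation has only one sibling.

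\begin{corollary}[Corollary \ref{cor:theories}]
Work in a finite relational language.
\begin{enumerate}
\item The countable structures of a given age have $1$, $\az$, or $\cont$ theories, according as the age is finitely partitioned, cellular but not finitely partitioned, or not cellular.
\item A universal theory has countably many completions if all its countable models are cellular, and $\cont$ otherwise.
\end{enumerate}
\end{corollary}

Our proof of (3) does not rely on the non-cellular cases of \cite{MPW,BL}, but it borrows several ideas. The choice of a shortest unstable tuple in \S\ref{sec:unstable}, and its use to control unintended tuples, follow the treatment of array-minimality and hybrids in \cite{BL}. Our adjacent tuples are a weakening of the exchangeable tuples used there. The connected sets of \S\ref{sec:stable} generalize the MA-connected parts of \cite{BL,cma}. Stability of quantifier-free formulas was combined with existential control of algebraicity by Lachlan \cite{Lach90}, in his study of complete $\exists\forall$-theories.

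\subsection{Proof sketch}
We start from an existentially closed model, add finite configurations of prescribed sizes, and write sentences that detect them. Three examples show what is involved.

\begin{enumerate}
\item Let $M=(\Q,<)$. Replace some points by blocks of $n$ consecutive points, and let $\sigma_n$ say that there is a maximal block of size $n$.
\item Let $M$ be an equivalence relation with infinitely many infinite classes, or let $M$ be $\Z$ with successor. Add a connected component of size $n$, and let $\sigma_n$ say that there is such a component.
\item Take an equivalence relation to whose classes cycles may be attached, and forbid a class attached to an $n$-cycle from having more than $n$ elements. Now even existentially closed models have classes of all large finite sizes, so the sentence ``there is a class of size $n$'' detects nothing. However, ``there is a class of size $n$ with nothing attached'' works.
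\end{enumerate}

The third example illustrates the obstacle noted in \cite{BL}. What sets the new configurations apart is that they can be enlarged without changing the age, and this is in general an infinite conjunction of conditions. We look instead for first-order conditions that \emph{imply} it.

In \S\ref{sec:unstable} some quantifier-free formula is unstable, and we generalize Case 1. The condition is that the configuration is a limit along a definable order. In \S\ref{sec:stable} all quantifier-free formulas are stable, and we treat Cases 2 and 3 together. The condition is that the configuration is related to the rest of the structure by a type definable over $\acleq$. Before that, \S\ref{sec:systems} shows that either construction can be reproduced inside any countable recursively saturated structure of the same age.

\section{Conventions and background}

We adopt the following conventions in \S\S2--5.

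\medskip
\noindent{\bf $M$ is a countably infinite structure in a finite relational language $\LL$, its universal theory is $T$, and $r\ge2$ bounds the arities in $\LL$.}

\medskip
\noindent{\bf A type is quantifier-free unless it is called complete.}
\medskip

Equality counts as an atomic formula. A type over a non-empty set $A$ is thus determined by its restrictions to $r$-tuples from $A$, and each restriction is expressed by one quantifier-free formula. We write $p|A$ for the restriction of $p$ to $A$. In expressions such as $\abar\cap\bbar$, a tuple stands for its set of entries. A formula is $\Sigma_j$ or $\Pi_j$ if it has $j$ alternating blocks of quantifiers, beginning with $\exists$ or $\forall$ respectively. The \emph{age} of a structure is the class of finite structures that embed into it.

\begin{definition}
A countable structure is \emph{cellular} if it is the disjoint union of a finite set and finitely many infinite families of tuples, with the following property. The tuples in each family have a common length, and every permutation of a family, applied coordinatewise and extended by the identity, is an automorphism. The structure is \emph{finitely partitioned} if all the tuples can be taken to have length $1$.
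\end{definition}

\begin{fact}\label{fact:cell}\leavevmode
\begin{enumerate}
\item \cite{Schmerl,cma} Cellular structures are $\az$-categorical.
\item \cite{BL} Substructures of cellular structures are cellular. A finitely partitioned structure has one sibling, and any other cellular structure has exactly $\az$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:cellage}
If $M$ is cellular, every countable structure $N$ of the same age is a cellular sibling of $M$.
\end{lemma}
\begin{proof}
By compactness $N$ embeds into a countable model of $\Th(M)$, hence into $M$. So $N$ is cellular, and by symmetry $M$ embeds into $N$.
\end{proof}

A structure $A$ is \emph{existentially closed in} $B\supseteq A$ if every existential sentence with parameters in $A$ that holds in $B$ also holds in $A$. A model of $T$ is \emph{existentially closed} if it is so in every extension satisfying $T$. Every countable model of $T$ extends to a countable existentially closed one. Since any two models of $T$ embed into a third, existentially closed models have the same age as $M$.

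The next fact comes from Robinson's finite forcing. In a finitely generic model, every true sentence is forced by a finite part of the diagram, and forcing is invariant under renaming constants.

\begin{fact}[\cite{BR}; see also \cite{Hodges}]\label{fact:generic}
There is a countable existentially closed $E\models T$ such that, whenever $E\models\chi(\cbar)$ for an $\LL$-formula $\chi$, some existential $\LL$-formula $\chi'$ satisfies $\cbar\in\chi'(E)\subseteq\chi(E)$.
\end{fact}

A structure in a recursive language is \emph{recursively saturated} if it realizes every finitely satisfiable recursive set of formulas with finitely many parameters and free variables.

\begin{fact}[\cite{BS,Ress}]\label{fact:resp}
Every countable structure in a recursive language has a countable recursively saturated elementary extension. If $N$ is countable and recursively saturated, and $\Psi$ is a recursive theory in a recursive extension of its language that is consistent with $\Th(N)$, then $N$ expands to a model of $\Psi$.
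\end{fact}

\begin{lemma}\label{lem:forth}
Let $A$ and $B$ be $\LL$-structures of the same age, both definable in one countable recursively saturated structure. Then $A$ embeds into $B$.
\end{lemma}
\begin{proof}
We define the embedding one point at a time, keeping the condition that every existential formula true of $\abar$ in $A$ is true of its image $\bbar$ in $B$. This holds for the empty tuple. Given $a\in A$, consider the formulas ``$x\in B$'' and ``if $A\models\psi(\abar,a)$ then $B\models\psi(\bbar,x)$'', for existential $\psi$. They form a finitely satisfiable recursive set, and we send $a$ to a realization.
\end{proof}

\begin{definition}\label{def:unstable}
A pair $(k,\ell)$ is \emph{unstable} if, in some model of $T$, there are $k$-tuples $\abar_i$ and $\ell$-tuples $\bbar_i$ for $i\in\omega$, a tuple $\ebar$, and a quantifier-free $\phi$ such that $\phi(\abar_i,\bbar_j,\ebar)$ holds for $i<j$ and fails for $i>j$. We call $T$ \emph{stable} if no pair is unstable.
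\end{definition}

Thus $T$ is stable exactly when all quantifier-free formulas are stable in $M$. If $(k,\ell)$ is unstable, then $k,\ell\ge1$, and negating $\phi$ shows that $(\ell,k)$ is unstable.

\section{Independent sentences}\label{sec:systems}

In this section we isolate what has to be constructed. Up to Proposition \ref{prop:transfer}, the embeddings between the structures play no role.

\begin{definition}\label{def:system}
Let $j\in\{2,3\}$. A \emph{$\Sigma_j$-system} consists of a countable $W\models T$ and, for $n\in\omega$, pairwise disjoint sets $X_n\subseteq W$, $\Pi_{j-1}$-formulas $\theta_n(\xbar_n)$, and tuples $\mbar_n$ from $W$. Writing
\[W_S=W\bs\bigcup_{n\notin S}X_n\quad\text{and}\quad\sigma_n=\exists\xbar_n\theta_n(\xbar_n),\]
we require the following.
\begin{enumerate}[(S1)]
\item $W_\emptyset$ has the same age as $M$.
\item If $j=3$, then $W_S$ is existentially closed in $W_{S'}$ for all finite $S\subseteq S'$.
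\item If $S$ is finite and $n\in S$, then $\mbar_n\subseteq W_S$ and $W_S\models\theta_n(\mbar_n)$.
\item If $S$ is finite and $n\notin S$, then $W_S\models\neg\sigma_n$.
\item Some algorithm, given $n$, outputs a finite set $\Theta_n$ of $\Pi_{j-1}$-formulas containing $\theta_n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:allS}
In a $\Sigma_j$-system, for every $S\subseteq\omega$ we have $W_S\models\sigma_n$ if and only if $n\in S$.
\end{lemma}
\begin{proof}
$W_S$ is the union of the chain of structures $W_{S\cap[0,t]}$, for $t\in\omega$. The $\Pi_{j-2}$-formulas are absolute between each member of the chain and the union. This is trivial for $j=2$, and follows from (S2) for $j=3$. Hence a $\Pi_j$-sentence with parameters that holds in all large members of the chain holds in the union. Apply this to $\theta_n(\mbar_n)$ if $n\in S$, and to $\neg\sigma_n$ otherwise.
\end{proof}

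\begin{proposition}\label{prop:transfer}
Suppose a $\Sigma_j$-system exists, and let $N$ be a countable recursively saturated structure with the same age as $M$. Then there is a $\Sigma_j$-system in which every $W_S$ is a sibling of $N$.
\end{proposition}
\begin{proof}
Add to $\LL$ unary predicates $Y$ and $X_n$ and a unary function symbol $f$. For each $n$ and $\theta\in\Theta_n$, add a propositional symbol $P_{n,\theta}$ and a tuple of constants $\mbar_{n,\theta}$. For finite $S$, the set $Y\cup\bigcup_{n\in S}X_n$ is definable. Reading $W_S$ as this set, let $\Psi$ say the following.
\begin{itemize}
\item $Y$ and the $X_n$ are pairwise disjoint, and (S2) holds.
\item For each $n$, some $P_{n,\theta}$ holds.
\item If $P_{n,\theta}$ holds, then (S3) and (S4) hold for $n$, with $\theta$ and $\mbar_{n,\theta}$ in place of $\theta_n$ and $\mbar_n$.
\item $f$ is an $\LL$-embedding of the universe into $Y$.
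\end{itemize}
By (S5), $\Psi$ is a recursive theory.

We check that $\Psi$ is consistent with $\Th(N)$. Form the two-sorted structure consisting of $N$ and the given $W$, with $W_\emptyset$, the $X_n$, and the $\mbar_n$ named. Take a countable recursively saturated elementary extension $(N',W')$, and let $Y'\subseteq W'$ be the set corresponding to $W_\emptyset$. The structures $N'$, $W'$, and $Y'$ have the same age. By Lemma \ref{lem:forth}, we may identify $W'$ with a substructure of $N'$, and there is an embedding $f$ of $N'$ into $Y'$. Make $P_{n,\theta}$ true just for $\theta=\theta_n$, and interpret $\mbar_{n,\theta_n}$ as $\mbar_n$ and the other constants arbitrarily. This expands $N'$ to a model of $\Psi$.

By Fact \ref{fact:resp}, $N$ itself expands to a model of $\Psi$. Choosing for each $n$ some $\theta$ for which $P_{n,\theta}$ holds, we obtain a $\Sigma_j$-system on $Y\cup\bigcup_nX_n$. In it, $f(N)\subseteq W_S\subseteq N$ for all $S$.
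\end{proof}

\section{Unstable $T$}\label{sec:unstable}

\noindent{\bf In this section $T$ is not stable. We let $k$ be least such that some pair $(k,\ell)$ is unstable, and we let $\ell$ be least for this $k$.}
\medskip

By symmetry, $1\le k\le\ell$. Our goal is the following.

\begin{proposition}\label{prop:unstable}
There is a $\Sigma_3$-system.
\end{proposition}

\subsection{The structure}
Take $\phi$, $\ebar$, and sequences witnessing that $(k,\ell)$ is unstable, inside a countable existentially closed $E\models T$. By Ramsey's theorem and compactness, an elementary extension of $E$ contains a sequence $(\abar_q\bbar_q:q\in\Q)$, order indiscernible over $E$, such that $\phi(\abar_q,\bbar_s,\ebar)$ holds for $q<s$ and fails for $q>s$.

A coordinate not depending on $q$ could be moved into the parameters, and a coordinate repeated within $\abar_q$ or within $\bbar_q$ could be dropped. Either would contradict the choice of $k$ and $\ell$. So each of $\abar_q$ and $\bbar_q$ has distinct entries. Moreover, by indiscernibility, the sets $\abar_q\cup\bbar_q$ are pairwise disjoint and disjoint from $E$. Let $V$ be the union of $E$ and these sets.

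The \emph{support} of a tuple from $V$ is the set of $q$ such that it meets $\abar_q\bbar_q$. If $\pi$ is a sequence of coordinates of these tuples, we write $\pi_q$ for the corresponding sequence of entries of $\abar_q\bbar_q$.

\begin{lemma}\label{lem:cross}
Work in $V$, and let $q<q'$.
\begin{enumerate}
\item If $\pi$ has length less than $k$ and the support of $\wbar$ omits $q$ and $q'$, then $\tp(\pi_q/\wbar)=\tp(\pi_{q'}/\wbar)$.
\item Let $\xbar$ be a $k$-tuple whose support omits $q$ and $q'$. If $\phi(\xbar,\bbar_q,\ebar)$ and $\phi(\xbar,\bbar_{q'},\ebar)$ have different truth values, then $\xbar$ consists of $k$ distinct elements of $\abar_s\bbar_s$ for a single $s\in(q,q')$.
\item Let $\ybar$ be an $\ell$-tuple whose support omits $q$ and $q'$. If $\phi(\abar_q,\ybar,\ebar)$ and $\phi(\abar_{q'},\ybar,\ebar)$ have different truth values, then $\ybar$ consists of $\ell$ distinct elements of $\abar_s\bbar_s$ for a single $s\in(q,q')$.
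\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi$ have any length $m$. Suppose the support of $\wbar$ omits $q$ and $q'$, and $\tp(\pi_q/\wbar)\ne\tp(\pi_{q'}/\wbar)$. By indiscernibility, $\tp(\pi_t/\wbar)$ is constant as $t$ ranges over an interval missing the support. So it changes as $t$ crosses some $s\in(q,q')$ in the support.

After reordering and removing repetitions, write $\wbar=\rho_s\wbar'$, where $\rho_s$ lists the $m'$ elements of $\wbar$ in $\abar_s\bbar_s$. Choose a quantifier-free $\psi$ such that $\psi(\pi_t,\rho_s,\wbar')$ holds for $t$ just below $s$ and fails for $t$ just above $s$. For distinct $t,t'$ in a small interval around $s$, indiscernibility shows that $\psi(\pi_t,\rho_{t'},\wbar')$ holds exactly when $t<t'$. Thus $(m,m')$ is unstable.

In particular $m\ge k$, which gives (1). By symmetry $m'\ge k$, which gives (2) on taking $\pi_q=\bbar_q$ and $\wbar=\xbar\ebar$. If $m=k$ then $m'\ge\ell$, which gives (3) on taking $\pi_q=\abar_q$ and $\wbar=\ybar\ebar$.
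\end{proof}

Put $\ell_n=n+\ell+1$. Let $I$ be a linear order obtained from a countable dense order without endpoints by replacing each point with a finite \emph{block}. Each point of $I$ has \emph{sort} $a$ or $b$. The blocks are of the following kinds, and each kind occurs densely:
\begin{itemize}
\item a single point of sort $a$;
\item a single point of sort $b$;
\item for each $n\in\omega$, a block of $\ell_n$ points, all of sort $a$.
\end{itemize}
We regard $I$ as a suborder of $\Q$. For $i\in I$, let $\cbar_i$ be $\abar_i$ or $\bbar_i$ according to the sort of $i$. Let $W=E\cup\bigcup_{i\in I}\cbar_i$, and let $X_n$ be the union of the $\cbar_i$ with $i$ in a block of size $\ell_n$. Then $W_S=E\cup\bigcup_{i\in I_S}\cbar_i$, where $I_S$ consists of the singleton blocks and the blocks of size $\ell_n$ for $n\in S$.

Every partial map on $I$ preserving order and sorts induces a partial isomorphism of $W$ fixing $E$. This has two consequences. First, finitely many points of $I\bs I_S$ can be moved to singleton blocks without changing their sorts or their order relative to one another and to finitely many given points of $I_S$. So $W_S$ is existentially closed in $W$, and (S2) holds. Second, by back-and-forth, automorphisms of $W_S$ over $E$ can move any given block to infinitely many blocks while fixing finitely many other given blocks. Also, (S1) holds because $E\subseteq W_\emptyset$.

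\subsection{The sentences}
Fix singleton blocks $\alpha<\beta<\beta'<\alpha'$, where $\alpha,\alpha'$ have sort $a$ and $\beta,\beta'$ have sort $b$. Let $J=(\beta,\beta')$.

\begin{lemma}\label{lem:G}
There is a finite $G\subseteq W_\emptyset$, containing $\ebar\abar_\alpha\bbar_\beta\bbar_{\beta'}\abar_{\alpha'}$ and with support disjoint from $J$, that has the following property. Let $i\in I\cap J$, and let $\xbar$ be a $k$-tuple from $\cbar_i$ with $\tp(\xbar/G)=\tp(\abar_i/G)$. Then $\tp(\xbar/\wbar)=\tp(\abar_i/\wbar)$ for every $\wbar$ from $W\bs\cbar_i$.
\end{lemma}
\begin{proof}
The types are computed in $V$, so they make sense even if $i$ has sort $b$. There are finitely many sequences $\pi$ of $k$ coordinates. Suppose $\tp(\pi_i/\wbar)\ne\tp(\abar_i/\wbar)$ for some $i\in I\cap J$ and some $\wbar$ from $W\bs\cbar_i$. Move the support of $\wbar$ to singleton blocks, preserving order and sorts, so that the points below $i$ go below $\alpha$ and those above $i$ go above $\alpha'$. The resulting tuple distinguishes $\pi_q$ from $\abar_q$ for every $q\in J$. Put one such tuple into $G$ for each such $\pi$, along with the required elements.
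\end{proof}

Let $\gbar$ enumerate $G$, and let $\delta(\xbar,\zbar)$ be the quantifier-free formula giving the type of $\abar_q\gbar$ for $q\in J$. It implies that the entries of $\xbar$ are distinct and lie outside $\zbar$.

\begin{definition}
Two $k$-tuples $\ubar,\vbar$ in an infinite structure $N$ are \emph{adjacent} if they are disjoint and have the same type over $N\bs(\ubar\cup\vbar)$.
\end{definition}

Adjacency is expressed by a universal formula. If $i,i'$ are consecutive in a block of $I_S$, then $\abar_i$ and $\abar_{i'}$ are adjacent in $W_S$, and they remain so if both are permuted in the same way.

Now let $\hh$ be any tuple from $N$ of the same length as $\gbar$. Write $\hh_e,\hh_0,\hh_1$ for its subtuples corresponding to $\ebar,\abar_\alpha,\abar_{\alpha'}$. We define the following, all depending on $\hh$.
\begin{itemize}
\item $D$ is the set of $k$-tuples satisfying $\delta(\xbar,\hh)$.
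\item $D'$ is the set of $\ell$-tuples $\ybar$ disjoint from $\hh_0\hh_1$ with $\phi(\hh_0,\ybar,\hh_e)\wedge\neg\phi(\hh_1,\ybar,\hh_e)$.
\item $\xbar\below\xbar'$ means that $\xbar,\xbar'\in D$ and that some $\ybar\in D'$, disjoint from both, satisfies $\phi(\xbar,\ybar,\hh_e)\wedge\neg\phi(\xbar',\ybar,\hh_e)$.
\end{itemize}

\begin{definition}
The tuple $\hh$ is \emph{good} if the following hold.
\begin{enumerate}[(G1)]
\item Each element of $N$ occurs in at most $\ell^k$ members of $D$.
\item $\below$ is transitive.
\item There do not exist an $r$-tuple $\wbar$ and a chain $\xbar_0\below\dots\below\xbar_{2r+1}$ such that $\tp(\xbar_t/\wbar)\ne\tp(\xbar_{t+1}/\wbar)$ for all $t\le2r$.
\end{enumerate}
A \emph{run over $\hh$} of length $m\ge2$ is a sequence $\ubar_1,\dots,\ubar_m$ of pairwise disjoint members of $D$ such that the following hold.
\begin{enumerate}[(R1)]
\item $\ubar_t$ and $\ubar_{t+1}$ are adjacent for $1\le t<m$.
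\item Every $k$-tuple that is disjoint from $\hh$ and adjacent to a term of the sequence has the same set of entries as some term.
\item There is some $\xbar\below\ubar_1$. For every $\xbar\below\ubar_1$ and every $r$-tuple $\wbar$ disjoint from $\ubar_1$, there is $\xbar'$ such that $\xbar\below\xbar'\below\ubar_1$, $\tp(\xbar'/\wbar)=\tp(\ubar_1/\wbar)$, and $\xbar'$ is not adjacent to $\ubar_2$.
\end{enumerate}
\end{definition}

Let $\mu=3\ell\cdot\lg(\gbar)+1$. Let $\theta_n$ say that $\zbar$ is good and that the remaining free variables list $\mu$ pairwise disjoint runs over $\zbar$, each of length $\ell_n$.

Membership in $D$ is quantifier-free, $\below$ is existential, and adjacency is universal. So (G1), (G3), and (R1) are $\Pi_1$, while (G2), (R2), and (R3) are $\Pi_2$. Thus $\theta_n$ is $\Pi_2$. It is computable from $n$, so (S5) holds. The next lemma gives (S3).

\begin{lemma}\label{lem:forward}
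In every $W_S$, the tuple $\gbar$ is good. If $i_1<\dots<i_m$ is a block of $I_S$ contained in $J$, with $m\ge2$, then $\abar_{i_1},\dots,\abar_{i_m}$ is a run over $\gbar$.
\end{lemma}
\begin{proof}
Take $\hh=\gbar$. The set $D$ contains $\abar_i$ for every $i\in I_S\cap J$ of sort $a$. Each $\xbar\in D$ is disjoint from $G$ and satisfies $\neg\phi(\xbar,\bbar_\beta,\ebar)\wedge\phi(\xbar,\bbar_{\beta'},\ebar)$. By Lemma \ref{lem:cross}(2), it lies in $\cbar_i$ for a single $i\in I_S\cap J$, which we call its \emph{position}. This gives (G1). By Lemma \ref{lem:G}, $\xbar$ has the same type as $\abar_i$ over $W\bs\cbar_i$.

The set $D'$ contains $\bbar_s$ for every $s\in I_S\cap J$ of sort $b$. By Lemma \ref{lem:cross}(3) and $k\le\ell$, each $\ybar\in D'$ enumerates $\cbar_s$ for some $s\in(\alpha,\alpha')$, which we again call its position. By indiscernibility, $\phi(\abar_q,\ybar,\ebar)$ holds for $q<s$ and fails for $q>s$. A tuple $\xbar\in D$ with position $i$ is disjoint from $\ybar$ exactly when $i\ne s$, and in that case $\phi(\xbar,\ybar,\ebar)$ holds exactly when $i<s$.

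So if $\xbar,\xbar'\in D$ have positions $i,i'$, then $\xbar\below\xbar'$ if and only if some member of $D'$ has its position in $(i,i')$. This gives (G2). It also shows that $\xbar\below\xbar'$ implies $i<i'$, and that the converse holds when $i$ and $i'$ lie in different blocks.

For (G3), note that if $\tp(\xbar_t/\wbar)\ne\tp(\xbar_{t+1}/\wbar)$, then the closed interval between their positions meets the support of $\wbar$. The support has at most $r$ points, and each lies in at most two of these $2r+1$ intervals. So no such chain exists.

Now let $B=\{i_1,\dots,i_m\}$ be the given block. We have already observed (R1). For (R2), let $\vbar$ be disjoint from $G$ and adjacent to some $\abar_{i_t}$. Choose $s<i_1$ and $s'>i_m$ of sort $b$, so close to $B$ that the support of $\vbar$ meets $[s,s']$ only in $B$. Then $\ebar\bbar_s\bbar_{s'}$ is disjoint from $\vbar\abar_{i_t}$, so adjacency gives $\neg\phi(\vbar,\bbar_s,\ebar)\wedge\phi(\vbar,\bbar_{s'},\ebar)$. By Lemma \ref{lem:cross}(2), $\vbar$ enumerates $\abar_i$ for some $i\in B$.

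For (R3), we have $\abar_i\below\abar_{i_1}$ for every $i\in I_S\cap J$ of sort $a$ below $B$. Let $\xbar\below\abar_{i_1}$, and let $\wbar$ be disjoint from $\abar_{i_1}$. The position of $\xbar$ lies in a block below $B$. Choose a singleton block $i$ of sort $a$ between that block and $B$, such that $[i,i_1]$ misses the support of $\wbar$. Then $\xbar\below\abar_i\below\abar_{i_1}$ and $\tp(\abar_i/\wbar)=\tp(\abar_{i_1}/\wbar)$. Finally, any point of sort $b$ between $i$ and $B$ shows that $\abar_i$ is not adjacent to $\abar_{i_2}$.
\end{proof}

It remains to see that no other choice of $\hh$ produces unintended lengths. The next lemma is the reason for (G2), (G3), and (R3), and it is where we use that $E$ is existentially closed.

\begin{lemma}\label{lem:notE}
Let $\hh$ be good in $W_S$, and let $\ubar_1,\dots,\ubar_m$ be a run over $\hh$. Then $\ubar_1\ubar_2\not\subseteq E$.
\end{lemma}
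\begin{proof}
Suppose $\ubar_1\ubar_2\subseteq E$. Let $F\subseteq E$ be a finite set containing $\ubar_1\ubar_2$, and put $F'=F\bs\ubar_1$. Apply (R3) repeatedly, cycling through the $r$-tuples from $F'$. We obtain a chain $\xbar_0\below\xbar_1\below\cdots$, no term of which is adjacent to $\ubar_2$, such that each $\wbar\in(F')^r$ satisfies $\tp(\xbar_t/\wbar)=\tp(\ubar_1/\wbar)$ for infinitely many $t$. By (G2) and (G3), each of these finitely many equalities holds for all large $t$. So $\tp(\xbar_t/F')=\tp(\ubar_1/F')$ for some $t$.

Replacing $\ubar_1$ by $\xbar_t$ and fixing $F'$ embeds $F$ into $W_S$, and it sends $\ubar_1,\ubar_2$ to a non-adjacent pair. As $F$ was arbitrary, compactness gives a model of $T$ extending $E$ in which $\ubar_1$ and $\ubar_2$ are not adjacent. Non-adjacency is existential, so it holds in $E$, and therefore in $W_S$. This contradicts (R1).
\end{proof}

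The following lemma gives (S4), and so completes the proof of Proposition \ref{prop:unstable}.

\begin{lemma}
If $W_S\models\sigma_n$, then $n\in S$.
\end{lemma}
\begin{proof}
Let $\hh$ be good, with $\mu$ pairwise disjoint runs of length $\ell_n$ over it. Let $Z\subseteq I_S$ consist of the points in the support of $\hh$ and their immediate neighbors within their blocks. Then $\bigcup_{i\in Z}\cbar_i$ has at most $3\ell\cdot\lg(\gbar)<\mu$ elements. So one of the runs, say $\ubar_1,\dots,\ubar_{\ell_n}$, has support disjoint from $Z$.

\begin{claim*}
Each $\ubar_t$ is contained in $E$ or in a single $\cbar_i$.
\end{claim*}
\begin{claimproof}
Otherwise $\ubar_t$ meets some $\cbar_i$ and has an entry outside $\cbar_i$. Its part in $\cbar_i$ is $\pi_i$ for some $\pi$ of length less than $k$, and $i$ is not in the support of $\hh$. Let $i'\in I_S$ have the same sort as $i$ and lie outside the support of $\ubar_t\hh$. By Lemma \ref{lem:cross}(1), replacing $\pi_i$ by $\pi_{i'}$ gives another member of $D$. Infinitely many members of $D$ then share an entry, contradicting (G1).
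\end{claimproof}

By Lemma \ref{lem:notE}, one of $\ubar_1,\ubar_2$ lies in some $\cbar_i$. Let $B$ be the block of $i$, and put $\cbar_B=\bigcup_{i'\in B}\cbar_{i'}$. Suppose $\ubar_t\subseteq\cbar_B$ but $\ubar_{t'}\not\subseteq\cbar_B$, where $t'=t\pm1$. By the Claim, $\ubar_{t'}$ is disjoint from $\cbar_B$. So automorphisms of $W_S$ fixing $\ubar_{t'}$ move $\ubar_t$ into infinitely many blocks. All the images are adjacent to $\ubar_{t'}$, and all but finitely many are disjoint from $\hh$. This contradicts (R2). Hence the whole run lies in $\cbar_B$.

Since $\ell_n>\ell$, the block $B$ is not a single point of sort $b$. So each $\ubar_t$ enumerates $\abar_i$ for some $i\in B$. Let $P\subseteq B$ be the set of these $\ell_n$ points. Suppose $\ubar_t$ enumerates $\abar_i$, and let $i'$ be an immediate neighbor of $i$ in $B$. As $i\notin Z$, the tuple $\abar_{i'}$ is disjoint from $\hh$. Its corresponding enumeration is adjacent to $\ubar_t$, so $i'\in P$ by (R2). Thus $P=B$, and $I_S$ has a block of size $\ell_n$. That is, $n\in S$.
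\end{proof}

\section{Stable $T$}\label{sec:stable}

\noindent{\bf In this section $T$ is stable and $M$ is not cellular. We fix $E$ as in Fact \ref{fact:generic} and a monster model $\C\succ E$, in which algebraic closures are computed.}
\medskip

By Lemma \ref{lem:cellage}, $E$ is not cellular. Our goal is the following.

\begin{proposition}\label{prop:stable}
There is a $\Sigma_2$-system.
\end{proposition}

\subsection{Summands}
A \emph{global type} is a type over $\C$ in finitely many variables. The complete theory of $\C$ may be unstable, but its quantifier-free formulas are stable. So the following standard facts of local stability theory apply.

\begin{fact}[{\cite[Chapter 1, \S2]{Pillay}}]\label{fact:stab}\leavevmode
\begin{enumerate}
\item Every global type $p(\xbar)$ is definable. For each quantifier-free $\phi(\xbar,\ybar)$ there is a quantifier-free formula $d_p\phi(\ybar)$, with parameters, such that $\phi(\xbar,\bbar)\in p$ if and only if $\C\models d_p\phi(\bbar)$.
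\item For global types $p(\xbar)$ and $q(\ybar)$ in disjoint variables, define $p\otimes q$ by letting $\phi(\xbar,\ybar,\dbar)\in p\otimes q$ if and only if $d_p\phi(\ybar,\dbar)\in q$. This is a global type, and $\otimes$ is associative and commutative.
\item For each tuple $\abar$ there is a unique global type $g(\abar)$ that is definable over $\acleq$ and consistent with the complete type of $\abar$ over $\acleq$.
\end{enumerate}
\end{fact}

Both $\otimes$ and $g$ commute with restriction to a subset of the variables. The type $g(\abar)$ contains $\tp(\abar/\acl(\emptyset))$, and it depends only on the complete type of $\abar$ over $E$.

\begin{definition}
A global type is \emph{free} if it says that its variables are distinct from one another and from all elements of $\C$. It is \emph{generic} if it is free and definable over $\acleq$.

A generic type is \emph{indecomposable} if its variables cannot be split into two non-empty parts so that it is the product of its restrictions to these parts. It is \emph{extendable} if it is the restriction of an indecomposable type to a proper subset of the variables.
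\end{definition}

Products and restrictions of generic types are generic, and $\Aut(\C)$ preserves all these notions. If $\abar$ has distinct entries, none in $\acl(\emptyset)$, then $g(\abar)$ is generic. Indeed, if $g(\abar)$ contained $x_i=b$, then $b$ would be algebraic, and so equal to $a_i$.

Call $A\subseteq\C$ \emph{rich} if every non-empty $\acleq$-definable set of tuples contains a tuple from $A$.

\begin{lemma}\label{lem:rich}
If $F$ is finite and disjoint from $\acl(\emptyset)$, then $E\bs F$ is rich. If $A$ is rich and $p,q$ are generic, then the following hold.
\begin{enumerate}
\item The formulas $d_p\phi$ may be chosen with parameters in $A$.
\item $p$ is the only generic type extending $p|A$.
\item If $\bbar\models q|A$, then $\abar\bbar\models(p\otimes q)|A$ if and only if $\abar\models p|A\bbar$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be a non-empty $\acleq$-definable set of tuples. Every element of $F$ has an infinite orbit under $\Aut(\C/\acleq)$. By Neumann's lemma \cite{Neumann}, this group can move $F$ off any given finite set, so $Y$ contains a tuple disjoint from $F$. As $Y$ is $E$-definable and $E\prec\C$, it contains a tuple from $E\bs F$.

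For (1), the set of parameter tuples that give the same set as the parameters of $d_p\phi$ is non-empty and $\acleq$-definable. For (2), two distinct generic types disagree on a non-empty $\acleq$-definable set. For (3), take $d_p\phi$ over $A$, and let $\dbar$ be from $A$. Then $\phi(\xbar,\ybar,\dbar)\in p\otimes q$ if and only if $\C\models d_p\phi(\bbar,\dbar)$, if and only if $\phi(\xbar,\bbar,\dbar)\in p$.
\end{proof}

\begin{definition}
Let $E\subseteq N\subseteq\C$ and let $p$ be generic. A tuple $\abar$ from $N$ is a \emph{summand of $N$ of type $p$} if $\abar\models p|(N\bs\abar)$.
\end{definition}

For fixed $p$, being a summand of type $p$ is expressed in every such $N$ by the same universal formula with parameters in $E$.

\begin{lemma}\label{lem:summand}
Let $E\subseteq N\subseteq\C$.
\begin{enumerate}
\item Every summand of $N$ is disjoint from $\acl(\emptyset)$.
\item If two summands of $N$ of indecomposable types intersect, then they have the same set of entries.
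\item No summand of $E$ has extendable type.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\abar$ be a summand of type $p$, and choose $\abar'\models p|(E\cup\abar)$ in $\C$. The map $f$ that sends $\abar$ to $\abar'$ and fixes $E\bs\abar$ embeds $E\cup\abar$ into $\C$. Suppose an entry $e$ of $\abar$ is algebraic. Then $e\in E$, and by the choice of $E$ it satisfies in $E$ an existential formula with finitely many solutions. All solutions of this formula in $\C$ lie in $E$, and $f(e)$ is one of them. But $f(e)\notin E$, since $p$ is free.

(2) Let the summands be $\abar$ and $\bbar$, of types $p$ and $q$. By (1), $A=E\bs(\abar\cup\bbar)$ is rich. Write $\abar=\abar_1\abar_2$ with $\abar_1=\abar\cap\bbar$, and suppose $\abar_2$ is non-empty. Let $q_1$ be the restriction of $q$ corresponding to $\abar_1$, and let $p_2$ be the restriction of $p$ corresponding to $\abar_2$. Then $\abar_2\models p_2|A$. Also $\abar_1\models q_1|A\abar_2$, because $A\abar_2\subseteq N\bs\bbar$. By Lemma \ref{lem:rich}, $\abar\models(q_1\otimes p_2)|A$, and hence $p=q_1\otimes p_2$. This contradicts indecomposability. So $\abar\subseteq\bbar$, and symmetrically $\bbar\subseteq\abar$.

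(3) Suppose $\abar$ is a summand of $E$ of type $p(\xbar)$, and $p'(\xbar,\ybar)\supseteq p$ is indecomposable, with $\ybar$ non-empty. Let $q(\ybar)$ be the restriction of $p'$ to $\ybar$. The set $A=E\bs\abar$ is rich. Choose $\abar'\bbar'\models p'|A$ in $\C$. Then $A\cup\abar'$ is isomorphic to $E$ over $A$, so it is an existentially closed model of $T$. Taking each $d_p\phi$ over $A$, the universal sentences
\[\forall\wbar\,\bigl[\wbar\cap\abar'=\emptyset\rightarrow\bigl(\phi(\abar',\wbar)\leftrightarrow d_p\phi(\wbar)\bigr)\bigr]\]
hold in $A\cup\abar'$. So they hold in $A\cup\abar'\cup\bbar'$, which means that $\abar'\models p|A\bbar'$. By Lemma \ref{lem:rich}, $p'=p\otimes q$, a contradiction.
\end{proof}

\subsection{Connected sets}
We now show that non-cellularity provides arbitrarily long indecomposable types. For a finite non-empty $B\subseteq\C\bs\acl(\emptyset)$, write $g(B)$ for the generic type of an enumeration of $B$, with variables indexed by $B$.

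\begin{definition}
Such a set $B$ is \emph{connected} if $g(B)$ is indecomposable. An \emph{edge} is a connected set of size at most $r$.

Let $X\subseteq\C\bs\acl(\emptyset)$. The \emph{components} of $X$ are those of the hypergraph formed by the edges contained in $X$. We call $X$ \emph{uniform} if $g(\abar)$ takes only finitely many values as $\abar$ ranges over the tuples from $X$ of length at most $r$.
\end{definition}

\begin{lemma}\label{lem:edges}
Let $B$ be partitioned into non-empty sets $B_1$ and $B_2$. Then $g(B)=g(B_1)\otimes g(B_2)$ if and only if no edge contained in $B$ meets both $B_1$ and $B_2$. In particular, $B$ is connected if and only if it has one component.
\end{lemma}
\begin{proof}
If $g(B)$ is this product, then its restriction to any set meeting both parts is a product as well, so no such set is an edge.

Conversely, suppose no edge contained in $B$ meets both parts. It suffices to show that the two types have the same restriction to each $C\subseteq B$ of size at most $r$. Splitting $g(C)$ repeatedly, we partition $C$ into edges $C_1,\dots,C_t$ with $g(C)=g(C_1)\otimes\dots\otimes g(C_t)$. Each $C_i$ lies in $B_1$ or in $B_2$. Regrouping the factors gives $g(C)=g(C\cap B_1)\otimes g(C\cap B_2)$, with any empty factor omitted. This is the restriction of $g(B_1)\otimes g(B_2)$ to $C$.
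\end{proof}

\begin{lemma}\label{lem:large}
Some uniform $X\subseteq\C\bs\acl(\emptyset)$ has arbitrarily large finite connected subsets.
\end{lemma}
\begin{proof}
We split into two cases.

\textbf{Case 1:} For some $k$ there are infinitely many free global $k$-types. We first find an $r$-tuple $\dbar$ and $k$-tuples $\abar_n,\abar'_n$, for $n\in\omega$, with the following properties.
\begin{enumerate}[(a)]
\item These $k$-tuples have distinct entries, are pairwise disjoint, and are disjoint from $E\dbar$.
\item They all have the same complete type over $E$.
\item $\tp(\abar_n/\dbar)\ne\tp(\abar'_n/\dbar)$ for every $n$.
\end{enumerate}
Extend each free $k$-type to a complete type over $\C$. Given finitely many formulas over $E$, two of these extensions agree on them. Their quantifier-free parts differ over some $r$-tuple $\dbar$. Realize the two extensions alternately, each time over $E\dbar$ and the tuples already chosen. This satisfies (a), (c), and the given finite part of (b), so compactness provides the required tuples. By Ramsey's theorem and compactness, we may also assume that $(\abar_n\abar'_n:n\in\omega)$ is order indiscernible over $E\dbar$ for all first-order formulas.

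Let $\dbar_1$ list the elements of $\dbar\bs\acl(\emptyset)$, and let $X=\dbar_1\cup\bigcup_n\abar_n\abar'_n$. By indiscernibility, $X$ is uniform. Suppose all its components are finite. For large $n$, no component then meets both $\dbar_1$ and $\abar_n\abar'_n$. By Lemma \ref{lem:edges} and (b),
\[g(\abar_n\dbar_1)=g(\abar_n)\otimes g(\dbar_1)=g(\abar'_n)\otimes g(\dbar_1)=g(\abar'_n\dbar_1),\]
where the second factor is omitted if $\dbar_1$ is empty. So $\abar_n\dbar_1$ and $\abar'_n\dbar_1$ have the same type over $\acl(\emptyset)$, contradicting (c). Hence $X$ has an infinite component, which contains arbitrarily large finite connected sets.

\textbf{Case 2:} For every $k$ there are finitely many free global $k$-types. Each of them has a finite orbit under $\Aut(\C)$, and so is generic. The set $X=\C\bs E$ is uniform. Suppose its connected subsets have size at most $s$. We show that $E$ is cellular, which is a contradiction.

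Let $\abar$ be a tuple of distinct elements of $X$. Its complete type over $E$ extends to a complete type over $\C$ that is finitely satisfiable in $E$. The quantifier-free part of this extension is free, hence generic, and hence equal to $g(\abar)$. Thus $\abar\models g(\abar)|E$.

Each component $B$ of $X$ is a connected set of size at most $s$. If $C\subseteq X\bs B$ is finite and non-empty, then $BC$ realizes $(g(B)\otimes g(C))|E$ by Lemma \ref{lem:edges}. So $B$ realizes $g(B)|EC$ by Lemma \ref{lem:rich}(3). Therefore $B$ is a summand of $\C$.

Let $p_1,\dots,p_t$ list the indecomposable types in at most $s$ variables. Let $K$ be the set of elements of $\C$ lying in no summand of $\C$ of one of these types. Then $K$ is $E$-definable and contained in $E$, so it is finite. Since $E\prec\C$, the set $E\bs K$ is the union of the summands of $E$ of these types. By Lemma \ref{lem:summand}(2), we may choose a collection of these summands that partitions $E\bs K$. Group them into families according to type.

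Let $\abar,\bbar$ be distinct members of the family of $p_i$, and let $A=E\bs(\abar\cup\bbar)$. By Lemma \ref{lem:rich}(3), both $\abar\bbar$ and $\bbar\abar$ realize $(p_i\otimes p_i)|A$. So swapping $\abar$ with $\bbar$ is an automorphism of $E$. Any permutation of a family agrees on each finite set with a product of transpositions, so it also induces an automorphism. After adding the finite families to $K$, we see that $E$ is cellular.
\end{proof}

\subsection{The sentences}
\begin{proof}[Proof of Proposition \ref{prop:stable}]
Take $X$ from Lemma \ref{lem:large}. A connected set can be built from a single point by adding one edge at a time. By Lemma \ref{lem:edges} this can be done so that each stage is connected, and each step adds fewer than $r$ points. So for every $n$ there is a connected $B_n\subseteq X$ with $rn<|B_n|\le r(n+1)$ that is properly contained in a connected set. The types $p_n=g(B_n)$ are indecomposable and extendable, and they have different lengths.

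Choose $\ubar_n\models p_n|E\ubar_0\dots\ubar_{n-1}$ recursively. Let $X_n$ be the set of entries of $\ubar_n$, and let $W=E\cup\bigcup_nX_n$. Then $W_\emptyset=E$, so (S1) holds, while (S2) is vacuous. By Lemma \ref{lem:rich}(3), $\ubar_t\dots\ubar_0$ realizes $(p_t\otimes\dots\otimes p_0)|E$ for every $t$. Commutativity and the same lemma show that $\ubar_n$ is a summand of $W$ of type $p_n$. It is therefore a summand of $W_S$ whenever $n\in S$.

We must now describe these summands without parameters. Let $\Gamma$ be the finite set of types $g(\abar)$, where $\abar$ is a non-empty tuple of at most $r$ distinct elements of $X$. Let $\wbar$ be an $r$-tuple of variables. There are finitely many pairs $(p,\phi)$ such that $p\in\Gamma$ and $\phi$ is an atomic formula in $\wbar$ and the variables of $p$. Choose one tuple $\cbar$ from $E$, and quantifier-free formulas $\psi_{p,\phi}$, such that $\psi_{p,\phi}(\wbar,\cbar)$ is $d_p\phi$ for all these pairs.

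Let $C$ be the set of $\cbar'$ for which there is $\tau\in\Aut(\C)$ such that $\psi_{p,\phi}(\wbar,\cbar')$ is equivalent to $d_{\tau p}\phi$ for all these pairs. The finite list of sets defined by the $d_p\phi$ is definable over $\acleq$, so it has only finitely many conjugates. Hence $C$ is definable. It is also invariant, so it is $\emptyset$-definable. By the choice of $E$, there is a quantifier-free $\chi(\zbar,\zbar')$ such that $E\models\chi(\cbar,\dbar)$ for some $\dbar$, and $\exists\zbar'\chi(\zbar,\zbar')$ defines a subset of $C$ in $\C$.

Let $\theta_n(\xbar,\zbar,\zbar')$ be the universal formula
\[\chi(\zbar,\zbar')\wedge\forall\wbar\,\Bigl[\wbar\cap\xbar=\emptyset\rightarrow\bigwedge_{\xbar',\phi}\bigl(\phi(\xbar',\wbar)\leftrightarrow\psi_{p_n\restriction\xbar',\phi}(\wbar,\zbar)\bigr)\Bigr].\]
Here $\xbar$ lists the variables of $p_n$, the tuple $\xbar'$ ranges over its non-empty subtuples of length at most $r$, and $\phi$ ranges over the atomic formulas in $\xbar'\wbar$. The restriction $p_n{\restriction}\xbar'$ belongs to $\Gamma$.

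The formula $\theta_n$ is determined by the length of $\xbar$, which is at most $r(n+1)$, and by an assignment of members of $\Gamma$ to the subtuples $\xbar'$. So (S5) holds. Condition (S3) holds with $\mbar_n=\ubar_n\cbar\dbar$.

For (S4), suppose $W_S\models\theta_n(\abar,\cbar',\dbar')$. Since $\chi$ is quantifier-free, $\cbar'\in C$. Thus $\abar$ is a summand of $W_S$ of type $\tau p_n$, for some $\tau\in\Aut(\C)$. This type is indecomposable and extendable. If $\abar$ were contained in $E$, it would be a summand of $E$, contradicting Lemma \ref{lem:summand}(3). So $\abar$ meets $\ubar_t$ for some $t\in S$. By Lemma \ref{lem:summand}(2), these two tuples have the same entries. Comparing lengths gives $n=t\in S$.
\end{proof}

\section{The main theorem}

We can now assemble the preceding sections.

\begin{theorem}\label{thm:main}
Let $M$ be a countable structure in a finite relational language. Then one of the following holds.
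\begin{enumerate}
\item $M$ is finitely partitioned, and has one sibling.
\item $M$ is cellular but not finitely partitioned. It has $\az$ siblings, no two of which are elementarily equivalent.
\item $M$ is not cellular. Let $N$ be any countable recursively saturated structure of the same age. Then there are $\Sigma_3$-sentences $\sigma_n$, for $n\in\omega$, such that for every $S\subseteq\omega$ some sibling of $N$ satisfies $\sigma_n$ exactly when $n\in S$. If all quantifier-free formulas are stable in $M$, the $\sigma_n$ may be taken $\Sigma_2$.

In particular, some countable $N\succeq M$ has $\cont$ pairwise non-elementarily equivalent siblings.
\end{enumerate}
\end{theorem}
\begin{proof}
If $M$ is cellular, Fact \ref{fact:cell} gives the number of its siblings. It also shows that they are $\az$-categorical, so non-isomorphic siblings are not elementarily equivalent.

Suppose $M$ is not cellular, so in particular it is infinite. Proposition \ref{prop:unstable} gives a $\Sigma_3$-system if its universal theory is not stable, and Proposition \ref{prop:stable} gives a $\Sigma_2$-system otherwise. By Proposition \ref{prop:transfer}, we may assume every $W_S$ is a sibling of $N$. By Lemma \ref{lem:allS}, $W_S\models\sigma_n$ exactly when $n\in S$. The last assertion follows from Fact \ref{fact:resp}.
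\end{proof}

\begin{corollary}\label{cor:theories}
Work in a finite relational language.
\begin{enumerate}
\item The countable structures of a given age have $1$, $\az$, or $\cont$ theories, according as the age is finitely partitioned, cellular but not finitely partitioned, or not cellular.
\item A universal theory has countably many completions if all its countable models are cellular, and $\cont$ otherwise.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorem \ref{thm:main} and Lemma \ref{lem:cellage}. For (2), a cellular structure is determined by the substructure on its finite part and on $r$ tuples from each family, together with the partition of this substructure. So there are only countably many cellular structures. If the theory has a non-cellular countable model, apply (1) to its age.
\end{proof}

For many structures, no extension is needed.

\begin{corollary}
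Let $M$ be a countable non-cellular structure in a finite relational language. If $M$ is recursively saturated, or if every countable structure of the same age embeds into $M$, then $M$ has $\cont$ pairwise non-elementarily equivalent siblings.
\end{corollary}
\begin{proof}
In either case, $M$ is a sibling of a countable recursively saturated structure.
\end{proof}

We next show that $\Sigma_3$ cannot be lowered to $\Sigma_2$ in Theorem \ref{thm:main}.

\begin{example}\label{ex:orders}
The infinite linear orders share a non-cellular age, but they have only countably many $\Sigma_2$-theories. Say that an order \emph{has the pattern} $(n_0;n_1,\dots,n_t;n_{t+1})$ if it contains disjoint intervals of these finite sizes, in this order, the first being an initial segment and the last a final segment. Size $0$ is allowed.

Suppose an infinite order satisfies $\forall\ybar\,\theta(\abar,\ybar)$, with $\theta$ quantifier-free. Add to $\abar$ all points in those gaps of $\abar$, including the two end gaps, that have fewer than $\lg(\ybar)$ points. The resulting finite set determines a pattern. In any order with this pattern, the tuple corresponding to $\abar$ has the same small gaps, so it also satisfies $\forall\ybar\,\theta$. Thus the $\Sigma_2$-theory of an infinite order is determined by its set of patterns.

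This set is downward closed in $\omega\times\omega^{<\omega}\times\omega$, where finite sequences are ordered by domination along a subsequence. By Higman's lemma \cite{Higman}, this is a countable well-quasi-order, and so it has only countably many downward closed subsets.
\end{example}

Finally, the theorem fails in infinite languages, even if they are binary and some finite reduct is non-cellular.

\begin{example}\label{ex:inf}
Let $M$ be an equivalence relation with infinitely many classes of each finite size and no infinite class. Expand it by unary predicates $P_n$ that name its elements one at a time. The universal theory of $M$ prevents a named class from growing. So any structure with the same universal theory consists of a copy of $M$ and possibly some unnamed classes.

In each finite reduct, such a structure has infinitely many classes of each finite size that avoid the predicates. It follows that it is elementarily equivalent to $M$. On the other hand, adding infinitely many infinite classes to $M$ gives a structure with $\cont$ siblings up to isomorphism, since we may then add unnamed finite classes of any chosen sizes.
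\end{example}

\section{Open questions}

Theorem \ref{thm:main} shows that $\Sigma_2$-sentences suffice in the stable case, and Example \ref{ex:orders} shows that they do not always suffice. For many unstable ages they do, for instance the age of all finite graphs.

\begin{question}
Which ages in a finite relational language have only countably many $\Sigma_2$-theories?
\end{question}

By Example \ref{ex:inf}, cellularity does not govern the number of theories in an infinite language. The argument of \S\ref{sec:unstable} does not apply directly there, since a pair that is adjacent in a finite reduct may be held together by the remaining relations.

\begin{question}
In a countable relational language, must the number of complete theories with a given universal part be $1$, $\az$, or $\cont$? Must it be $\cont$ if some quantifier-free formula is unstable?
\end{question}

In the latter case the number is greater than $1$, by Lachlan's theorem \cite{Lach90} that quantifier-free formulas are stable in every complete relational theory axiomatized by $\exists\forall$-sentences.

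\end{document}
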